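\documentclass[12pt]{article}
\usepackage{fullpage,amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{definition}{Definition}
\theoremstyle{definition}
\newtheorem*{constr}{Construction}

\newcommand{\Disc}{\mathtt{Disc}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}

\title{Sharp Thresholds for Perfect Clique Packings\\ in Quasirandom Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Lenz and Mubayi showed that a $k$-uniform hypergraph has a perfect $K_r$-packing if it and all of its links are quasirandom in the strongest sense, at any positive densities, and that this fails for weaker notions. For every $k$, every $r$ and every notion of quasirandomness in their hierarchy, we express the exact density threshold in terms of the corresponding Tur\'an density of $K_{r-1}$. Here is an informal special case. Let $r$ be $4$, $5$ or sufficiently large, let $0<\alpha\le 1/2$, and consider large triple systems of order divisible by $r$ in which
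\begin{itemize}
  \item any three linear-sized vertex sets span density at least $p$,
  \item every link is a quasirandom graph of density at least $\alpha$.
\end{itemize}
These conditions force a perfect $K_r^{(3)}$-packing if and only if $p>1-\alpha^3/(r-3)$.

We also replace the link condition by a minimum degree condition. If the density and the normalized minimum degree are both $p$, then the thresholds for a perfect tetrahedron packing under the three weaker notions for triple systems are the roots of $p+p^3=1$, $p+p^2=1$ and $2p=1$. Under the last of these notions the threshold for $K_r^{(3)}$ is $(r-3)/(r-2)$ for every $r\ge4$.
\end{abstract}

\section{Introduction}

We call a $k$-uniform hypergraph a \emph{$k$-graph}, and write $K_r^{(k)}$ or $K_r$ for the complete $k$-graph on $r$ vertices. The \emph{link} $L_H(x)$ of a vertex $x$ in a $k$-graph $H$ is the $(k-1)$-graph of sets that form an edge with $x$. A \emph{perfect $F$-packing} of $H$ is a family of disjoint copies of $F$ covering $V(H)$.

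The Hajnal--Szemer\'edi theorem~\cite{HS} gives the minimum degree that forces a perfect $K_r$-packing in a graph. No comparable theorem is known for $k\ge3$. The codegree threshold for the tetrahedron $K_4^{(3)}$ is $3/4$~\cite{KM,LoM}, but for general $r$ there are only bounds (see~\cite{DHLP}), and the vertex degree problem is open even for the tetrahedron.

Lenz and Mubayi~\cite{LM1,LM2} began the study of packings in quasirandom hypergraphs, where there is a whole hierarchy of inequivalent notions. They proved that the strongest notion, imposed on $H$ and on every link, forces a perfect $K_r$-packing at arbitrarily small densities~\cite[Corollary 2]{LM2}. They also showed that this is false if either notion is weakened~\cite[Propositions 3 and 4]{LM2}. Each weaker notion therefore has a density threshold for perfect $K_r$-packings, and finding these thresholds is the Hajnal--Szemer\'edi problem for quasirandom hypergraphs.

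Later work has concentrated on other spanning structures. Ding, Han, Sun, Wang and Zhou characterized the $3$-graphs that can be packed at every positive density under the weakest notion~\cite{DHSWZ1}, and found the density $1/8$ needed to pack all $3$-partite $3$-graphs under a linear codegree condition~\cite{DHSWZ2}. Sharp thresholds are known for tight Hamilton cycles~\cite{APS,LWZ}. Han~\cite[Problem 5.1]{Han2} asked how uniform density affects the codegree threshold for packing tetrahedra. The problem of finding a \emph{single} clique goes back to Erd\H{o}s and S\'os, and was recently solved for the tetrahedron~\cite{Bu,KKLLSW} and for large cliques~\cite{LZ}.

In this paper we show that, when the links are quasirandom, the packing problem for $K_r$ is equivalent to the single copy problem for $K_{r-1}$ under an explicit change of variables. This holds in every uniformity and for every notion in the hierarchy. For triple systems we also obtain exact thresholds when the links satisfy only a minimum degree condition. As far as we know, no positive threshold for packing a clique $K_r^{(k)}$ with $r>k\ge3$ had been determined in either setting.

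\subsection{Notions of Hypergraph Quasirandomness}

We identify a $k$-graph $H$ on an $n$-set $V$ with its symmetric indicator function on $V^k$, which vanishes on tuples with a repeated entry. Links of $H$ are regarded as $(k-1)$-graphs on $V$. The symbol $\E$ denotes the average over all tuples. For a tuple $x$, we write $x_I$ for the subtuple indexed by $I$, and $x_{-i}$ for $x$ with its $i$th entry removed.

\begin{definition}
An \emph{antichain} on $[k]$ is a nonempty family $\cI$ of proper subsets of $[k]$, none containing another. It is \emph{full} if its union is $[k]$. An \emph{$\cI$-test} is a function $u(x)=\prod_{I\in\cI}u_I(x_I)$ with $u_I:V^I\to[0,1]$. A $k$-graph $H$ satisfies $\Disc(\cI,p,\mu)$ if
\[
  \E\big[(H-p)u\big]\ge-\mu\qquad\text{for every $\cI$-test $u$.}
\]
A sequence of $k$-graphs whose orders tend to infinity satisfies $\Disc(\cI,p)$ if it satisfies $\Disc(\cI,p,o(1))$.
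\end{definition}

In~\cite{LM2} each $u_I$ is required to be an $|I|$-graph. This affects $\mu$ only by a factor $k^k$ and an additive $O(1/n)$. Indeed, by multilinearity we may take all $u_I$ to be $\{0,1\}$-valued. Split $V$ randomly into classes $V_i$, $i\in\bigcup\cI$, and form the $|I|$-graphs of sets $\{x_i:i\in I\}$ with $x_i\in V_i$ and $u_I(x_I)=1$. These hypergraphs select the tuples with $u(x)=1$ and $x_i\in V_i$ for $i\in\bigcup\cI$, together with their images under the permutations of $\bigcup\cI$ that preserve every $I$. Averaging over the splitting proves the claim.

The following cases will be used throughout.
\begin{itemize}
  \item $\cK_k=\binom{[k]}{k-1}$ gives the strongest notion.
  \item $\{\emptyset\}$ gives a lower bound on the number of edges. Imposed on all links, it is a minimum degree condition.
  \item $\cS_k=\{I\in\cK_k:k\in I\}$ says that almost all links are quasirandom. If every link satisfies $\Disc(\cK_{k-1},\alpha,\mu)$, then fixing $x_k$ shows that $H$ satisfies $\Disc(\cS_k,\alpha,\mu)$. Conversely, the latter property implies that at most $\sqrt\mu\,n$ links fail $\Disc(\cK_{k-1},\alpha,\sqrt\mu)$, since tests witnessing the failures combine into one $\cS_k$-test.
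  \item For $k=3$, up to symmetry the full antichains other than $\cK_3$ are
  \[
    \cI_0=\{\{1\},\{2\},\{3\}\},\qquad \cI_1=\{\{1,2\},\{3\}\},\qquad \cI_2=\cS_3 .
  \]
  They define the \emph{uniformly dense}, \emph{vertex-pair dense} and \emph{cherry-dense} $3$-graphs.
\end{itemize}
If $\cI$ is full, then an $\cI$-test multiplied by $\prod_i\one_X(x_i)$ is again an $\cI$-test. Hence $\Disc(\cI,p)$ passes from $H$ to $H[X]$ whenever $|X|=\Omega(n)$.

\begin{definition}
For a finite family $\cF$ of $k$-graphs, the \emph{Tur\'an density} $\pi_\cI(\cF)$ is the supremum of the reals $p$ such that some sequence of $\cF$-free $k$-graphs satisfies $\Disc(\cI,p)$. We define $\pi_\cI(\cF;\beta)$ in the same way, but require the sequence to satisfy $\Disc(\cS_k,\beta)$ as well. Here $\sup\emptyset=-\infty$.
\end{definition}

A diagonal argument shows that these suprema are attained when finite. If $\beta\le0$, the extra condition is vacuous and $\pi_\cI(\cF;\beta)=\pi_\cI(\cF)$. For $3$-graphs it is known that
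\begin{equation}\label{eq:known1}
  \pi_{\cI_0}(K_t)\ge\pi_{\cI_1}(K_t)\ge1-\frac1{t-2},
  \quad\text{with equalities for $t=3,4$ and all large $t$.}
\end{equation}
The lower bound holds for all $t\ge3$ and extends a construction of R\"odl: color the pairs randomly with $t-2$ colors, and take the triples $a<b<c$ for which $ab$ and $ac$ have different colors (see~\cite{Re,RRS1}). Equality is trivial for $t=3$. For $t=4$ it is due to Reiher, R\"odl and Schacht~\cite{RRS1} for $\cI_1$, and to Kielak, Kr\'al', Lamaison, Liu, Shu and Wu~\cite{KKLLSW} and Buci\'c~\cite{Bu} for $\cI_0$. For large $t$ it is due to Lin and Zhou~\cite{LZ}. Moreover, by~\cite{BPRRS,RRS2},
\begin{equation}\label{eq:known2}
\begin{array}{c|cccc}
 t & 3,4 & 5 & 6,7,8 & 11,\dots,16\\ \hline
 \pi_{\cI_2}(K_t) & 0 & 1/3 & 1/2 & 2/3 .
\end{array}
\end{equation}

\begin{definition}
Let $\cI$ and $\cJ$ be antichains on $[k]$ and $[k-1]$. We say that $(\cI,p;\cJ,\alpha)$ \emph{forces a perfect $F$-packing} if there are $\mu>0$ and $n_0$ with the following property. Whenever $n\ge n_0$ is divisible by $|V(F)|$, every $n$-vertex $k$-graph that satisfies $\Disc(\cI,p,\mu)$, and all of whose links satisfy $\Disc(\cJ,\alpha,\mu)$, has a perfect $F$-packing.
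\end{definition}

\subsection{Our Results}

Our main theorem keeps the link condition of Lenz and Mubayi and allows any notion of quasirandomness for $H$.

\begin{thm}\label{thm:main}
Let $3\le k<r$ and $0<\alpha,p<1$. Let $\cI$ be a full antichain on $[k]$ with exactly $j$ members of size $k-1$. Then $(\cI,p;\cK_{k-1},\alpha)$ forces a perfect $K_r^{(k)}$-packing if and only if
\begin{equation}\label{eq:main}
  p>1-\alpha^{k-j}\Big(1-\pi_\cI\big(K_{r-1}^{(k)};\,2-1/\alpha\big)\Big).
\end{equation}
In particular, for $\alpha\le1/2$ the threshold is $1-\alpha^{k-j}\big(1-\pi_\cI(K^{(k)}_{r-1})\big)$.
\end{thm}

For $\cI=\cK_k$ the Tur\'an density of every clique is zero, and we recover~\cite[Corollary 2]{LM2}. Other cases give explicit positive thresholds.

\begin{cor}\label{cor:main}
Consider $k$-graphs all of whose links satisfy $\Disc(\cK_{k-1},\alpha)$.
\begin{enumerate}
  \item[(a)] Let $k=3$, $\alpha\le1/2$ and $j\in\{0,1\}$, and let $r$ be $4$, $5$ or sufficiently large. Then $\Disc(\cI_j,p)$ forces a perfect $K_r$-packing if and only if $p>1-\alpha^{3-j}/(r-3)$.
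  \item[(b)] Let $\alpha\le1/2$, and let $k,\cI,j$ be as in Theorem~\ref{thm:main}. Then $\Disc(\cI,p)$ forces a perfect $K_{k+1}^{(k)}$-packing if and only if $p+\alpha^{k-j}>1$.
  \item[(c)] The link condition alone forces a perfect $K_r$-packing if and only if
  \[
    \alpha>\frac1{2-\pi_{\cS_k}(K_{r-1})}.
  \]
  For $k=3$ this threshold is $1/2$ for $r=4,5$, is $3/5$ for $r=6$, is $2/3$ for $r=7,8,9$, and is $3/4$ for $12\le r\le17$.
\end{enumerate}
\end{cor}

Part (a) follows from~\eqref{eq:known1}, and part (b) holds because a single edge has Tur\'an density zero. For (c), take $\cI=\cS_k$ and $p=\alpha$, so that the condition on $H$ follows from the condition on the links. With $\beta=2-1/\alpha$, inequality~\eqref{eq:main} becomes $\beta>\pi_{\cS_k}(K_{r-1};\beta)$, which is equivalent to $\beta>\pi_{\cS_k}(K_{r-1})$. Now use~\eqref{eq:known2}.

The opposite problem, in which only the link condition is weakened, is much easier and can be answered for every $F$. Let $\cL(F)$ be the family of links of $F$, where the link of $v$ has vertex set $V(F)-v$.

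\begin{prop}\label{prop:links}
Let $k\ge3$, let $F$ be a $k$-graph without isolated vertices, let $\cJ$ be an antichain on $[k-1]$, and let $0<\alpha,p<1$. Then $(\cK_k,p;\cJ,\alpha)$ forces a perfect $F$-packing if and only if $\alpha>\pi_\cJ(\cL(F))$.
\end{prop}

Next we weaken both conditions for triple systems, and ask only for minimum degree $(\alpha-o(1))\binom n2$. Almost all vertices have normalized degree at least $p-o(1)$ automatically, so we consider the range $\alpha\le p$. Define
\begin{gather*}
  \tau_0(p)=\max\big\{(1-p)^{1/3},\,1-p/2\big\},\qquad
  \tau_1(p)=\max\big\{(1-p)^{1/2},\,1/2\big\},\\
  \tau_2(p)=\max\{1-p,\,1/2\}.
\end{gather*}

\begin{thm}\label{thm:tetra}
Let $j\in\{0,1,2\}$ and $0<\alpha\le p<1$. Then $(\cI_j,p;\{\emptyset\},\alpha)$ forces a perfect $K_4^{(3)}$-packing if and only if $\alpha>\tau_j(p)$.
\end{thm}

Let $\theta_j(r)$ be the infimum of those $p$ for which $(\cI_j,p;\{\emptyset\},p)$ forces a perfect $K_r^{(3)}$-packing. Let $\rho_j(r)$ be the root in $(0,1)$ of $p^{3-j}=(r-3)(1-p)$.

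\begin{thm}\label{thm:degree}
For all $r\ge4$ and $j\in\{0,1,2\}$,
\[
  \frac{r-3}{r-2}\le\rho_j(r)\le\theta_j(r)\le1-\frac1{10(r-2)} .
\]
Moreover, $\theta_j(r)=\rho_j(r)$ if $r=4$ or $j=2$. Thus $\theta_0(4)=0.6823\ldots$, $\theta_1(4)=(\sqrt5-1)/2$, and $\theta_2(r)=(r-3)/(r-2)$ for every $r\ge4$.
\end{thm}

For $j\le1$ and $r\ge5$ we have determined $1-\theta_j(r)$ only up to a constant factor. By Lemma~\ref{lem:constr} below, the equality $\theta_j(r)=\rho_j(r)$ would imply $\pi_{\cI_j}(K_{r-1})=1-1/(r-3)$, which is open already for $r=6$. The upper bounds in~\eqref{eq:known1} and the values in~\eqref{eq:known2} are used only for Corollary~\ref{cor:main}.

Section~\ref{sec:absorb} reduces packing to counting copies through a given vertex, and Section~\ref{sec:embed} supplies the counts. Its main step turns the edges of $H$ that lie on cliques of a link into a new $k$-graph, to which the definition of Tur\'an density applies. Section~\ref{sec:pack} deduces the positive statements, and Section~\ref{sec:constr} gives the matching constructions. From now on hypergraphs come in sequences with $n\to\infty$, and we suppress the index. An $o(1)$ condition on all links is always uniform over the vertices.

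\section{Absorbing Sets}\label{sec:absorb}

Let $F$ be a $k$-graph on $f\ge2$ vertices. We use the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi in the form given by Lo and Markstr\"om.

\begin{definition}
An $n$-vertex $k$-graph $H$ is \emph{$(F,i,\eta)$-closed} if for any two vertices $x,y$ there are at least $\eta n^{if-1}$ sets $T\subseteq V(H)-\{x,y\}$ of size $if-1$ such that $H[T+x]$ and $H[T+y]$ both have perfect $F$-packings.
\end{definition}

\begin{lemma}[{\cite[Lemma 1.1]{LoM}}]\label{lem:LoM}
For all $F$, $i$ and $\eta>0$ there is $\omega>0$ such that the following holds for large $n$. Every $(F,i,\eta)$-closed $n$-vertex $k$-graph $H$ has a vertex set $U$ with $|U|\le\eta n$ and $f\mid|U|$ such that $H[U\cup R]$ has a perfect $F$-packing for all $R\subseteq V(H)-U$ with $|R|\le\omega n$ and $f\mid|R|$.
\end{lemma}

For $x\in V(H)$, let $N(x)$ be the family of $(f-1)$-sets $S\not\ni x$ such that $H[S+x]$ contains $F$. The next lemma is a variant of the lattice-based absorbing arguments in~\cite{DHSWZ1,Han1}. We include a direct proof.

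\begin{lemma}\label{lem:criterion}
Let $H$ be a sequence of $k$-graphs with $f\mid n$. Suppose that
\begin{enumerate}
  \item[(i)] there is $c>0$ such that, for large $n$, every vertex $x$ has $|N(x)|\ge cn^{f-1}$;
  \item[(ii)] for every $\delta>0$ there is $c_\delta>0$ such that, for large $n$ and all vertex sets $X,Y$ of size at least $\delta n$, there are at least $c_\delta n^f$ pairs $(y,S)$ with $y\in Y$, $S\in N(y)$ and $S\subseteq X$.
\end{enumerate}
Then $H$ has a perfect $F$-packing for all large $n$.
\end{lemma}

\begin{proof}
Let $m=\lceil2/c\rceil$, $\sigma=1/m^2\le c/4$ and $\delta=\sigma/(4mf)$. Call two vertices $x,y$ \emph{partners} if $|N(x)\cap N(y)|\ge\sigma n^{f-1}$. Any $m$ vertices include two partners, as otherwise the union of their families would have at least $(mc-\binom m2\sigma)n^{f-1}>n^{f-1}$ members.

Repeatedly delete a vertex with fewer than $\delta n$ remaining partners. Let $Z$ be the set of deleted vertices and $W=V-Z$. The partner graph on $Z$ can be colored greedily with at most $\delta n+1$ colors, so $|Z|\le m(\delta n+1)\le\sigma n/(2f)$. Let $N'(x)$ consist of the members of $N(x)$ inside $W$. At most $\sigma n^{f-1}/2$ sets of size $f-1$ meet $Z$. Hence $|N'(x)|\ge cn^{f-1}/2$ for all $x$, and partners $x,y$ satisfy $|N'(x)\cap N'(y)|\ge\sigma n^{f-1}/2$.

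Call a pair $(a,b)$ \emph{poor} if $|N'(a)\cap N'(b)|<\lambda n^{f-1}$, where $\lambda>0$ is a small constant. Choose an $(f-1)$-set $S\subseteq V$ uniformly at random and let $X=\{x\in W:S\in N'(x)\}$. The expected size of $X$ is at least $cn/4$, so $|X|\ge cn/8\ge\delta n$ with probability at least $c/8$. The expected number of poor pairs in $X^2$ is at most $2f!\,\lambda n^2$. If $\lambda$ is small enough, we can therefore fix an $X$ of size at least $\delta n$ with at most $c_\delta^2n^2/(2f)$ poor pairs.

We claim that $H[W]$ is $(F,f+2,\eta)$-closed for some constant $0<\eta\le c/4$. Let $x,y\in W$. By (ii), there are at least $c_\delta n^f$ tuples $(x',a_1,\dots,a_{f-1})$ spanning a copy of $F$ in which $x'\in W$ is a partner of $x$ and all $a_i$ lie in $X$. The same bound holds for the analogous tuples $(y',b_1,\dots,b_{f-1})$ for $y$. At least $c_\delta^2n^{2f}/2$ pairs of such tuples have no poor $(a_i,b_i)$. For each of them choose
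\[
  S_0\in N'(x)\cap N'(x'),\qquad S_f\in N'(y)\cap N'(y'),\qquad S_i\in N'(a_i)\cap N'(b_i)\quad(0<i<f).
\]
Let $T$ be the union of the two tuples and $S_0,\dots,S_f$. After discarding the negligible proportion of choices that repeat a vertex or use $x$ or $y$, we obtain $\Omega(n^{(f+2)f-1})$ sets $T$ of size $(f+2)f-1$, uniformly in $x,y$. The sets
\[
  S_0+x,\qquad \{x',a_1,\dots,a_{f-1}\},\qquad S_f+y',\qquad S_i+b_i\quad(0<i<f)
\]
give a perfect packing of $H[T+x]$, and $H[T+y]$ is packed symmetrically. This proves the claim.

Take $U\subseteq W$ and $\omega$ from Lemma~\ref{lem:LoM}. Since $|U|+f|Z|<cn$, condition (i) lets us cover $Z$ greedily by disjoint copies of $F$ avoiding $U$. By (ii) with $X=Y$, we can add further copies until the set $R$ of uncovered vertices outside $U$ has size at most $\omega|W|$. Then $R\subseteq W-U$ and $f\mid|R|$, so $H[U\cup R]$ has a perfect packing.
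\end{proof}

\section{Embedding Lemmas}\label{sec:embed}

\begin{definition}
For a $k$-graph $H$ and a $(k-1)$-graph $G$ on $V$, and for $t\ge k$, let
\[
  \kappa_t(H,G)=\E_{x\in V^t}\prod_{e\in\binom{[t]}k}H(x_e)\prod_{S\in\binom{[t]}{k-1}}G(x_S).
\]
\end{definition}

If $G=L_H(y)$, then $\kappa_t(H,G)$ is the density of tuples that form a $K_{t+1}$ with $y$. Our aim is to bound it away from zero.

\subsection{The box norm}

Let $s\ge2$. For $f:V^s\to\mathbb R$, let $\|f\|$ be the maximum of $|\E fu|$ over all $\cK_s$-tests $u$. The maximum is attained by a test whose factors are $\{0,1\}$-valued. Write $f\approx g$ if $\|f-g\|=o(1)$. We often use the following \emph{substitution rule}.
\begin{quote}
Consider the average of a product of $f(x_S)$ with $[0,1]$-valued factors, none of which depends on all the coordinates in $S$. Replacing $f$ by $g$ changes the average by at most $\|f-g\|$.
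\end{quote}
Indeed, once the coordinates outside $S$ are fixed, the other factors form a $\cK_s$-test. The next three lemmas are of a standard kind.

\begin{lemma}\label{lem:random}
Let $Y:V^s\to[0,1]$ be a random function whose restrictions to the orderings of different $s$-sets are mutually independent, and let $\bar Y$ be its pointwise expectation. Let $\Phi$ be a fixed family of $O(n)$ functions $V^s\to[0,1]$. With probability $1-o(1)$, we have $\|(Y-\bar Y)\phi\|\le2n^{-1/4}$ for all $\phi\in\Phi$.
\end{lemma}

\begin{proof}
Tuples with a repeated entry contribute $O(1/n)$. For a fixed $\phi$ and a fixed test, Hoeffding's inequality shows that the other tuples contribute more than $n^{-1/4}$ in absolute value with probability $\exp(-\Omega(n^{s-1/2}))$. There are at most $2^{sn^{s-1}}$ tests with $\{0,1\}$-valued factors.
\end{proof}

The second lemma is a bounded dense model statement in the spirit of~\cite{GT}. It is proved by the weak regularity argument of Frieze and Kannan~\cite{FK}.

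\begin{lemma}\label{lem:model}
Let $L=O(1)$, and let $f,a_1,\dots,a_L:V^s\to[0,1]$ and $a=\sum_ca_c$. Suppose that $\E(f-a)u\ge-o(1)$ uniformly over all $\cK_s$-tests $u$. Then there are $b_1,\dots,b_L\ge0$ with $\sum_cb_c\le f$ pointwise and $b_c\approx a_c$ for all $c$.
\end{lemma}

\begin{proof}
Fix $\eta>0$. A \emph{cylinder} is a set of the form $\{x:x_{-i}\in A\}$. Given a partition $\mathcal Q$ of $V^s$, let $\bar g$ denote the conditional expectation of $g$. We find a partition generated by boundedly many cylinders such that
\[
  \|(g-\bar g)\phi\|\le\eta\quad\text{for all $g\in\{f,a_1,\dots,a_L\}$ and all $\mathcal Q$-measurable $\phi:V^s\to[0,1]$.}
\]
Start with the trivial partition. If the inequality fails, refine by the $s$ cylinders of a $\{0,1\}$-valued witnessing test. By Cauchy--Schwarz, $\E\bar g^2$ then increases by at least $\eta^2$. So the process stops within $(L+1)/\eta^2$ steps.

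The indicator of each cell is a test and there are boundedly many cells, so $\E(\bar a-\bar f)_+=o(1)$. Put $\phi_c=\bar a_c/\max\{\bar a,\bar f\}$, with $0/0=0$, and let $b_c=f\phi_c$. Then $\sum_cb_c\le f$ and $0\le\bar a_c-\bar f\phi_c\le(\bar a-\bar f)_+$. Therefore
\[
  \|b_c-a_c\|\le\|(f-\bar f)\phi_c\|+\E|\bar f\phi_c-\bar a_c|+\|\bar a_c-a_c\|\le2\eta+o(1).
\]
Now let $\eta$ tend to zero sufficiently slowly.
\end{proof}

\begin{lemma}\label{lem:supersat}
If $q>\pi_\cI(\cF;\beta)$, then there are $\mu_0,c_0>0$ such that every large $k$-graph satisfying $\Disc(\cI,q,\mu_0)$ and $\Disc(\cS_k,\beta,\mu_0)$ has at least $c_0n^{|V(F)|}$ labeled copies of some $F\in\cF$.
\end{lemma}

\begin{proof}
By definition, there is $\mu_0>0$ such that no large $\cF$-free $k$-graph satisfies both conditions with error $2\mu_0$. If $c_0$ is small and the conclusion fails, the hypergraph removal lemma~\cite{Go,NRS,RS} makes the $k$-graph $\cF$-free by deleting at most $\mu_0n^k/k!$ edges. This increases the errors by at most $\mu_0$, a contradiction.
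\end{proof}

\subsection{Quasirandom links}

We now come to the main lemma. Informally, we condition every $(k-1)$-set on belonging to $G$. This can magnify the density of non-edges of $H$ by a factor $1/\alpha$ for each of the $k$ faces of a $k$-set. However, no loss occurs on the $j$ faces that an $\cI$-test can inspect.

\begin{lemma}\label{lem:transfer}
Let $3\le k\le t$ and $0<\alpha,p<1$, and let $\cI$ be an antichain on $[k]$ with exactly $j$ members of size $k-1$. Put
\[
  q=1-\frac{1-p}{\alpha^{k-j}},\qquad\beta=2-\frac1\alpha,
\]
and suppose that $q>\pi_\cI(K_t;\beta)$. If $H$ satisfies $\Disc(\cI,p)$ and $\Disc(\cS_k,\alpha)$, and $G$ satisfies $\Disc(\cK_{k-1},\alpha)$, then $\liminf\kappa_t(H,G)>0$.
\end{lemma}

\begin{proof}
Let $s=k-1$. Take $\mu_0,c_0$ from Lemma~\ref{lem:supersat}, and fix $\eta>0$ with
\[
  \eta<\alpha^k\mu_0\qquad\text{and}\qquad\binom tk\eta<\alpha^{\binom ts}c_0 .
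\]
Lemma~\ref{lem:model}, applied with $f=G$ and the single function $a_1=\alpha$, gives $0\le\gamma\le G$ with $\gamma\approx\alpha$. By averaging over permutations of the coordinates, we may assume that $\gamma$ is symmetric.

\medskip\textbf{Step 1: coloring the faces.} Call a coloring $\chi:V^s\to C$ \emph{equivariant} if the permutations of $[s]$ act on $C$ and $\chi(\sigma y)=\sigma\chi(y)$. The \emph{pattern} of $x\in V^k$ is
\[
  \chi^*(x)=\big(\chi(x_{-1}),\dots,\chi(x_{-k})\big).
\]
Let $h$ be the conditional expectation of $H$ given the pattern. There is an equivariant coloring, with $|C|$ bounded in terms of $k$ and $\eta$, for which $\|H-h\|\le\eta$. To see this, start with one color. While the inequality fails, refine the color classes by the $k$ subsets of $V^s$ in a witnessing test and by all their permuted copies. Each refinement increases $\E h^2$ by at least $\eta^2$.

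Write $h(x)=w(\chi^*(x))$, where $w:C^k\to[0,1]$ vanishes on patterns that do not occur. Permuting the entries of $x$ changes its pattern by a rule that depends only on the action on $C$. Since $H$ is symmetric, $w$ is invariant under this rule.

\medskip\textbf{Step 2: a new $k$-graph.} For $c\in C$ let $\gamma_c=\gamma\one[\chi=c]$, so that $\sum_c\gamma_c\approx\alpha$. Apply Lemma~\ref{lem:model} to these functions with $f=\alpha$, and divide by $\alpha$. We obtain $\nu_c\ge0$ with $\sum_c\nu_c\le1$ and $\alpha\nu_c\approx\gamma_c$. The deficit $1-\sum_c\nu_c$ has average $o(1)$, so after sharing it equally among the colors we may assume $\sum_c\nu_c=1$. Replacing $\nu_c(y)$ by the average of $\nu_{\sigma c}(\sigma y)$ over all $\sigma$, we may also assume $\nu_{\sigma c}(\sigma y)=\nu_c(y)$.

Independently for each $s$-set, take one ordering $y$, give it color $c$ with probability $\nu_c(y)$, and color the other orderings equivariantly. Color tuples with a repeated entry arbitrarily. By Lemma~\ref{lem:random}, we can fix an outcome $\psi$ such that
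\begin{equation}\label{eq:psi}
  \alpha\one[\psi=c]\approx\gamma_c\qquad\text{for all }c\in C.
\end{equation}
The function $h'(x)=w(\psi^*(x))$ is symmetric on tuples of distinct vertices. Choosing each $k$-set independently with probability $h'$ and using Lemma~\ref{lem:random} again, we obtain a $k$-graph $H'\approx h'$.

\medskip\textbf{Step 3: $H'$ is quasirandom.} Let $M=\{i:[k]-\{i\}\in\cI\}$, so $|M|=j$. Take any sequence of $\cI$-tests, and write it as
\[
  u(x)=u_0(x)\prod_{i=1}^ku_i(x_{-i}),
\]
where $u_i=1$ for $i\notin M$, and every factor of $u_0$ depends on at most $k-2$ coordinates. Put $a_{i,c}=\alpha u_i\one[\psi=c]$. By~\eqref{eq:psi}, Lemma~\ref{lem:model} applies to $f=\gamma_c$ and the single function $a_{i,c}$. It gives $0\le b_{i,c}\le\gamma_c$ with $b_{i,c}\approx a_{i,c}$. Let $b_i=\sum_cb_{i,c}$. Then $0\le b_i\le1$ and $b_i\approx\alpha u_i$.

Below, a function with index $i\ge1$ is evaluated at $x_{-i}$. By the substitution rule, and because $b_{i,c}$ vanishes unless $\chi=c$,
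\begin{align*}
  \alpha^k\,\E(1-h')u
  &=\sum_{\mathbf c\in C^k}(1-w(\mathbf c))\,\E\,u_0\prod_{i=1}^ka_{i,c_i}\\
  &=\sum_{\mathbf c\in C^k}(1-w(\mathbf c))\,\E\,u_0\prod_{i=1}^kb_{i,c_i}+o(1)
   =\E(1-h)u_0\prod_{i=1}^kb_i+o(1).
\end{align*}
Replace $h$ by $H$ at a cost of $\eta$, and then discard the factors $b_i\le1$ with $i\notin M$. The remaining product $u_0\prod_{i\in M}b_i$ is an $\cI$-test, so
\begin{align*}
  \alpha^k\,\E(1-h')u
  &\le(1-p)\,\E\,u_0\prod_{i\in M}b_i+\eta+o(1)\\
  &=(1-p)\alpha^j\,\E u+\eta+o(1).
\end{align*}
Since the sequence of tests was arbitrary, $H'$ satisfies $\Disc(\cI,q,\mu_0)$ for large $n$. The same argument applies to $(\cS_k,\alpha)$ in place of $(\cI,p)$. As $\cS_k$ has $k-1$ members of size $k-1$ and $1-(1-\alpha)/\alpha=\beta$, it shows that $H'$ satisfies $\Disc(\cS_k,\beta,\mu_0)$.

\medskip\textbf{Step 4: counting.} Let $e$ and $S$ range over the $k$-subsets and $s$-subsets of $[t]$. Lemma~\ref{lem:supersat} gives $\E\prod_eH'(x_e)\ge c_0$. By the substitution rule,
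\[
  \kappa_t(H,G)\ge\E\prod_eH(x_e)\prod_S\gamma(x_S)\ge\E\prod_eh(x_e)\prod_S\gamma(x_S)-\binom tk\eta .
\]
Split the last average according to the colors $c_S=\chi(x_S)$. Each of the boundedly many terms is a product of values of $w$ times $\E\prod_S\gamma_{c_S}(x_S)$. Substituting~\eqref{eq:psi} and summing again, we get
\[
  \kappa_t(H,G)\ge\alpha^{\binom ts}\,\E\prod_eh'(x_e)-\binom tk\eta-o(1)
  \ge\alpha^{\binom ts}c_0-\binom tk\eta-o(1).
\]
The choice of $\eta$ completes the proof.
\end{proof}

\subsection{Arbitrary links in triple systems}

When $G$ is an arbitrary graph, we work with its weighted reduced graph. In a weighted complete graph on $[m]$ we have $g_{ab}=g_{ba}\in[0,1]$ and $g_{aa}=0$, and the \emph{average weight} is $m^{-2}\sum_{a,b}g_{ab}$.

\begin{lemma}\label{lem:weighted}
Let $j\in\{0,1,2\}$ and $0<d<1$. Suppose that in every triangle with three positive weights, the product of the $3-j$ largest weights is at most $d$. Then the average weight is at most $\tau_j(1-d)+1/m$.
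\end{lemma}

\begin{proof}
Put $\tau=\tau_j(1-d)\ge1/2$, and take a pair of maximum weight $g$. Let $x,y\le g$ be the weights joining a third vertex to this pair. We claim that $x+y\le2\tau$. This is clear if $xy=0$, so assume $xy>0$.

If $j=2$, then $x,y\le d$. If $j=1$, then $x,y\le\min\{g,d/g\}\le d^{1/2}$. If $j=0$ and $g\le d^{1/3}$, then $x+y\le2d^{1/3}$. Finally, if $j=0$ and $g>d^{1/3}$, then $(g-x)(g-y)\ge0$ gives
\[
  x+y\le g+\frac{xy}g\le g+\frac d{g^2}\le\max\{2d^{1/3},\,1+d\},
\]
by convexity on $[d^{1/3},1]$. This proves the claim. Removing the pair and repeating, we obtain $\sum_{a<b}g_{ab}\le\tau\binom m2+m/2$.
\end{proof}

\begin{lemma}\label{lem:degree}
Let $j\in\{0,1,2\}$, $t\ge3$ and $0<\alpha,p<1$. Let $H$ be a sequence of $3$-graphs satisfying $\Disc(\cI_j,p)$, and let $G$ be a sequence of graphs with $\E G\ge\alpha$. Then $\liminf\kappa_t(H,G)>0$ in each of the following cases:
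\begin{enumerate}
  \item[(a)] $t=3$ and $\alpha>\tau_j(p)$;
  \item[(b)] $j=2$ and $\min\{p,\alpha\}>1-\frac1{t-1}$;
  \item[(c)] $\min\{p,\alpha\}>1-\frac1{10(t-1)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\epsilon=1-p$, and let $\xi>0$ be sufficiently small in terms of $t,p,\alpha$. Szemer\'edi's regularity lemma gives a $\xi$-regular partition of $G$ with $m$ equal clusters, where $1/\xi\le m=O(1)$. Let $g_{ab}$ be the density between clusters $a$ and $b$ if they form a regular pair, and zero otherwise. The average weight is at least $\alpha-5\xi$.

Suppose that we have chosen clusters $V_1,\dots,V_t$ with positive weights between them. Choose $x_a\in V_a$ independently and uniformly. For a graph $S$ on $[t]$, let $\one_S$ indicate that every edge of $S$ is mapped into $G$ and every triangle of $S$ is mapped into $H$. Put $Z(S)=\E\one_S$. It suffices to bound $Z$ of the complete graph away from zero.

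Let $ab\notin S$. For each common neighbor $c$ of $a$ and $b$ in $S$, obtain $S_c$ from $S$ by deleting any $2-j$ of the edges $ac,bc$. We claim that
\begin{equation}\label{eq:step}
  Z(S+ab)\ge g_{ab}Z(S)-\epsilon\sum_cZ(S_c)-\xi-o(1).
\end{equation}
Indeed,
\[
  \one_{S+ab}\ge\one_SG(x_a,x_b)-\sum_c\one_{S_c}\big(1-H(x_a,x_b,x_c)\big).
\]
No factor of $\one_S$ involves both $x_a$ and $x_b$, so regularity handles the first term. Once the vertices other than $x_a,x_b,x_c$ are fixed, $\one_{S_c}$ is an $\cI_j$-test in a suitable ordering of these three variables. As the clusters have linear size, $\Disc(\cI_j,p)$ handles the other terms.

\medskip\textbf{Case (a).} Choose $0<\delta<p$, independently of $\xi$, with $\alpha-\delta>\tau_j(p-\delta)$. Replace the weights below $\delta$ by zero and apply Lemma~\ref{lem:weighted} with $d=\epsilon+\delta$. We obtain three clusters with $g_{12}\ge g_{13}\ge g_{23}\ge\delta$ such that the product of the first $3-j$ of these weights exceeds $\epsilon+\delta$. For $S=\{13,23\}$ we have $Z(S)\ge g_{13}g_{23}-\xi$. Apply~\eqref{eq:step} with $ab=12$, taking $S_3=\{23\}$ if $j=1$. Up to an error of $2\xi+o(1)$, it bounds $Z(S+12)$ below by
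\[
  g_{12}g_{13}g_{23}-\epsilon,\qquad(g_{12}g_{13}-\epsilon)g_{23},\qquad(g_{12}-\epsilon)g_{13}g_{23}
\]
for $j=0,1,2$ respectively. In each case this is at least $\delta^3$.

\medskip\textbf{Case (b).} Fix $d$ with $\max\{\epsilon,1-\alpha\}<d<1/(t-1)$. The average weight is at least $1-d$. Take a probability vector $\lambda$ on the clusters that maximizes $\sum_{a,b}\lambda_a\lambda_bg_{ab}$. For every $a$ in its support, $\sum_b\lambda_bg_{ab}$ equals this maximum, and so is at least $1-d$. By averaging with respect to $\lambda$, we can successively choose clusters $V_1,\dots,V_t$ in the support such that
\[
  \sum_{a<b}(1-g_{ab})\le(b-1)d<1\qquad(2\le b\le t).
\]
In particular, all the weights between them are positive and the clusters are distinct.

Build the complete graph vertex by vertex, adding the edges from $b$ to earlier vertices in order of increasing weight. The $i$th of these edges has weight at least $1-(b-1)d/i$ and closes $i-1$ triangles. Here $S_c=S$, and $(b-1)/i+i-1\le b-1$ for $1\le i\le b-1$. So~\eqref{eq:step} gives
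\[
  Z(S+ab)\ge\big(1-(t-1)d\big)Z(S)-\xi-o(1).
\]
For small $\xi$, the value after $\binom t2$ steps is bounded away from zero.

\medskip\textbf{Case (c).} We may assume $j=0$, since this is the weakest notion. By Markov's inequality, more than a proportion $1-1/(t-1)$ of the $m^2$ ordered pairs have weight at least $0.9$. Tur\'an's theorem gives $t$ clusters with all weights at least $0.9$. As in counting proofs of the local lemma (see~\cite{WW}), we show by induction on $|S|$ that $Z(S+ab)\ge0.6\,Z(S)$ whenever $ab\notin S$. The induction hypothesis gives $Z(S_c)\le Z(S)/0.36$ and $Z(S)\ge0.6^{|S|}$. Since $(t-2)\epsilon<0.1$, inequality~\eqref{eq:step} yields
\[
  Z(S+ab)\ge\Big(0.9-\frac{0.1}{0.36}\Big)Z(S)-\xi-o(1)\ge0.6\,Z(S). \qedhere
\]
\end{proof}

\section{Packing cliques}\label{sec:pack}

In this section we prove the positive parts of our results. To show that $(\cI,p;\cJ,\alpha)$ forces a perfect $F$-packing, it is enough to verify the hypotheses of Lemma~\ref{lem:criterion} for every sequence $H$ that satisfies these conditions with error $o(1)$. The embedding lemmas are applied to the worst choice of vertex and vertex set for each $n$, so their bounds are uniform over these choices.

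\subsection{Proof of sufficiency in Theorem~\ref{thm:main}}

Let $t=r-1$. Inequality~\eqref{eq:main} is exactly the numerical hypothesis of Lemma~\ref{lem:transfer}, and the link condition implies that $H$ satisfies $\Disc(\cS_k,\alpha)$. Fix $\delta>0$, and consider a vertex $y$ and a set $X$ with $|X|\ge\delta n$. Since $\cI$, $\cS_k$ and $\cK_{k-1}$ are full, $H[X]$ and $L_H(y)[X]$ inherit the quasirandom properties required by the lemma. Hence $\Omega(n^{r-1})$ members of $N(y)$ lie in $X$. Taking $X=V$ gives (i), and summing over $y\in Y$ gives (ii). \qed

\subsection{Proof of sufficiency in Proposition~\ref{prop:links}}

Let $f=|V(F)|$. Lemma~\ref{lem:supersat}, applied to $(k-1)$-graphs with $\beta=0$, shows that every link of $H$ contains $\Omega(n^{f-1})$ labeled copies of $L_F(v)$ for some $v$. Start with the product that indicates these copies, and multiply by $H(x_e)$ for the edges $e$ of $F-v$ one at a time. No earlier factor depends on all the coordinates of $e$. So by $\Disc(\cK_k,p)$, each new average is at least $p$ times the previous one, minus $o(1)$. This proves (i). For (ii), start with $\one_Y(x_v)\prod_{w\ne v}\one_X(x_w)$ and add all the edges of $F$ in the same way. Non-injective maps make a negligible contribution. \qed

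\subsection{Proof of the upper bounds in Theorems~\ref{thm:tetra} and~\ref{thm:degree}}

Let $t=r-1$, and suppose that $\alpha\le p$ and that one of the cases of Lemma~\ref{lem:degree} holds. Choose $\alpha'<\alpha$ for which that case still holds. Applying the lemma to the links gives (i).

For (ii), let $|X|,|Y|\ge\delta n$, and let $Y'$ be the set of vertices whose link has average less than $\alpha'$ on $X^2$. The test $\one_{Y'}(x_1)\one_X(x_2)\one_X(x_3)$ shows that $(p-\alpha')|Y'||X|^2=o(n^3)$, so $|Y'|=o(n)$. For each $y\in Y-Y'$, the lemma applied to $H[X]$ and $L_H(y)[X]$ gives $\Omega(n^{r-1})$ members of $N(y)$ inside $X$. This proves (ii).

Case (a) now gives sufficiency in Theorem~\ref{thm:tetra}. It also gives $\theta_j(4)\le\rho_j(4)$, because $p>\tau_j(p)$ is equivalent to $p>\rho_j(4)$. Case (b) gives $\theta_2(r)\le(r-3)/(r-2)=\rho_2(r)$, and case (c) gives the general upper bound. \qed

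\section{Constructions}\label{sec:constr}

Each of our examples has a vertex $z$ that lies in no copy of the hypergraph to be packed. Adding or deleting $o(n)$ vertices does not affect the properties $\Disc$, so we can always arrange divisibility by deleting vertices other than $z$. For $k=3$ and empty $A$, the following construction is used by Falgas-Ravry, Markstr\"om and Zhao~\cite{FMZ} in their work on tetrahedron coverings.

\begin{constr}
Let $A$ be a $k$-graph and $G$ a $(k-1)$-graph on $V$. The $k$-graph $H(A,G)$ has vertex set $V+z$, and the link of $z$ is $G$. A $k$-subset of $V$ is a non-edge of $H(A,G)$ exactly when it is a non-edge of $A$ and all its $(k-1)$-subsets lie in $G$.
\end{constr}

If $z$ lies in a copy of $K_r$, then the other $r-1$ vertices form a clique in $G$, and hence also in $A$. Thus $H(A,G)$ has no perfect $K_r$-packing when $A$ is $K_{r-1}$-free.

\begin{lemma}\label{lem:constr}
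Let $k\ge3$, let $\cI$ have exactly $j$ members of size $k-1$, and let $A$ satisfy $\Disc(\cI,q)$. Let $G$ be the random $(k-1)$-graph with edge probability $\alpha$. With probability $1-o(1)$, the following hold for $H=H(A,G)$.
\begin{enumerate}
  \item[(a)] $H$ satisfies $\Disc\big(\cI,1-\alpha^{k-j}(1-q)\big)$.
  \item[(b)] If all links of $A$ satisfy $\Disc(\cK_{k-1},2-1/\alpha)$, then all links of $H$ satisfy $\Disc(\cK_{k-1},\alpha)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:random}, we may assume that $G\approx\alpha$ and that
\begin{equation}\label{eq:indep}
  G\cdot(1-L_A(v))\approx\alpha\,(1-L_A(v))\qquad\text{uniformly over }v\in V.
\end{equation}
On tuples of distinct vertices of $V$ we have $1-H(x)=(1-A(x))\prod_iG(x_{-i})$. Let $u$ be an $\cI$-test. In $\E(1-H)u$, bound $G(x_{-i})$ by $1$ whenever $[k]-\{i\}\in\cI$. For each of the other $k-j$ indices $i$, no factor of $u$ and no other factor $G$ depends on all of $x_{-i}$. So we may fix $x_i$ and use~\eqref{eq:indep} to replace $G(x_{-i})$ by $\alpha$. This gives
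\[
  \E(1-H)u\le\alpha^{k-j}\,\E(1-A)u+o(1)\le\alpha^{k-j}(1-q)\,\E u+o(1),
\]
which is (a). For (b), the link of $z$ is $G\approx\alpha$. For $v\in V$ and a $\cK_{k-1}$-test $u$,
\begin{align*}
  \E(1-L_H(v))u&\le\E\,G\,(1-L_A(v))u+o(1)\\
  &\le\alpha\Big(\frac1\alpha-1\Big)\E u+o(1)=(1-\alpha)\E u+o(1). \qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{thm:main}]
Suppose that~\eqref{eq:main} fails. Then $q=\pi_\cI(K_{r-1};\beta)$ is finite, where $\beta=2-1/\alpha$, and $p\le1-\alpha^{k-j}(1-q)$. Take a $K_{r-1}$-free sequence $A$ satisfying $\Disc(\cI,q)$ and $\Disc(\cS_k,\beta)$. After deleting $o(n)$ vertices, all its links satisfy $\Disc(\cK_{k-1},\beta)$. By Lemma~\ref{lem:constr}, $H(A,G)$ satisfies $\Disc(\cI,p)$ and the link condition, but it has no perfect $K_r$-packing.
\end{proof}

\begin{proof}[Proof of necessity in Proposition~\ref{prop:links}]
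If $\alpha\le\pi_\cJ(\cL(F))$, let $G$ be an $\cL(F)$-free sequence satisfying $\Disc(\cJ,\alpha)$, and let $A$ be complete. Then $H(A,G)$ and all its links other than $G$ have density $1-o(1)$, while $z$ lies in no copy of $F$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{thm:tetra} and~\ref{thm:degree}]
Under $\Disc(\cI_j,p)$, all but $o(n)$ vertices have normalized degree at least $p-o(1)$. We may delete the exceptions other than $z$. Since $\alpha\le p$, it therefore suffices to find $H(A,G)$ satisfying $\Disc(\cI_j,p)$ such that $\E G\ge\alpha-o(1)$ and $z$ lies in no $K_r$.

For $r=4$, let $A$ be empty. By Lemma~\ref{lem:constr}(a) with $q=0$, we may take $G$ random of density $(1-p)^{1/(3-j)}$. We may also take $G$ to be balanced complete bipartite, of density $1/2$, since then all triples in $V$ are edges. For $j=0$ there is a third choice. Split $V$ into halves, let $g=1$ on crossing pairs and $g=1-p$ on the other pairs, and choose the edges of $G$ independently with probabilities $g$. Then we may assume $G\approx g$, so $\E G=1-p/2+o(1)$. Every triple has two vertices in the same half, so every $\cI_0$-test $u$ satisfies
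\[
  \E\big(1-H(A,G)\big)u=\E\,g(x_1,x_2)g(x_1,x_3)g(x_2,x_3)u(x)+o(1)\le(1-p)\E u+o(1).
\]
These examples cover all $\alpha\le\tau_j(p)$, which completes the proof of Theorem~\ref{thm:tetra}.

Now let $r\ge4$ and $p=\alpha=\rho_j(r)$. If $j=2$, take $A$ complete and let $G$ be the balanced complete $(r-2)$-partite graph. If $j\le1$, the lower bound in~\eqref{eq:known1} gives a $K_{r-1}$-free sequence $A$ satisfying $\Disc(\cI_j,1-1/(r-3))$. Let $G$ be random of density $p$. By Lemma~\ref{lem:constr}(a) and the identity $1-p^{3-j}/(r-3)=p$, the sequence $H(A,G)$ satisfies $\Disc(\cI_j,p)$. Thus $\theta_j(r)\ge\rho_j(r)$ in all cases. Finally, $(r-3)(1-p)=p^{3-j}\le p$ shows that $\rho_j(r)\ge(r-3)/(r-2)$.
\end{proof}

\end{document}
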